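\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\title{Minimum total distance of graphs of given radius:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, Chen, Wu and An conjectured which graphs of order $n$ and radius $r$ have the smallest total distance. Cambie confirmed this for all $n$ beyond a threshold of order $r^8$. We give a short proof, based on a spanning tree and one double count, which includes the case of equality and works for $n\ge 9r^2$. The same double count gives Cambie's theorem on digraphs for $n\ge 12r^4$.
\end{abstract}

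\section{Introduction}

For a connected graph $G=(V,E)$, the number $W(G)=\sum_{\{u,v\}\subset V}d(u,v)$ is known as its total distance or Wiener index. Its minimum for given order and diameter was found by Plesn\'{\i}k~\cite{P84}. For the corresponding problems with given radius, see the survey~\cite{KST} and the recent work on the maximum in~\cite{CJN}. This paper is about the minimum.

The natural candidates are the graphs $G_{n,r,s}$, which arise from the cycle $C_{2r}$ by blowing up two adjacent vertices into cliques (see Section~\ref{sec:not}). By a theorem of Vizing~\cite{V67}, they have the largest size possible for their order and radius. Chen, Wu and An expected them to minimize the total distance as well.

\begin{conj}[\cite{CWA}]\label{conj}
Let $r\ge3$ and $n\ge 2r$. Among the graphs of order $n$ and radius $r$, the total distance is minimized precisely by the graphs $G_{n,r,s}$.
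\end{conj}

Cambie~\cite{C} observed that the cube is an additional minimizer for $(n,r)=(8,3)$, and proved the conjecture for large $n$. In Section~\ref{sec:graph} we give a new proof of this theorem~\cite[Theorem~1.2]{C}, which also lowers the threshold from about $192(r-1)^8$ to $9r^2$.

\begin{thr}\label{main}
Let $r\ge 3$ and $n\ge 9r^2$. Every graph $G$ of order $n$ and radius $r$ has $W(G)\ge W(G_{n,r,1})$, with equality exactly when $G\cong G_{n,r,s}$ for some $1\le s\le \frac{n-2r+2}{2}$.
\end{thr}

The proof in~\cite{C} finds a large clique, and in it a vertex whose deletion preserves the radius and all other distances. This is repeated until some deleted vertex contributes as little as possible. A case analysis identifies the graph at that stage, and the deleted vertices are then put back.

We keep two ideas from~\cite{C}: a vertex contributes at least $(r-1)^2$ more than it would in a complete graph, and a single vertex attaining this bound determines the structure. The new point is that one small set $U$ accounts for the amount $(r-1)^2$ at every vertex simultaneously. A double count then shows that an extremal graph itself has a vertex attaining the bound, so there is no search for a clique, no vertex deletion and no induction. The bound comes from the classical spanning tree argument which shows that the maximum degree is at most $n-2r+2$, applied to larger balls.

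In Section~\ref{sec:digraph} we use the same count for the directed version~\cite[Theorem~1.4]{C}, where the earlier threshold was also of order $r^8$.

\begin{thr}\label{maindi}
Let $r\ge 3$ and $n\ge 12r^4$. Every digraph $D$ of order $n$ and outradius $r$ has $W(D)\ge W(D_{n,r,1})$, with equality exactly when $D\cong D_{n,r,s}$ for some $1\le s\le \frac{n-2r+2}{2}$.
\end{thr}

Both proofs are self-contained.

\section{Notation and definitions}\label{sec:not}

Throughout, $r\ge3$ and
\[
a=(r-1)^2=\binom r2+\binom{r-1}2 .
\]
Graphs and digraphs have vertex set $V$ and order $n$. The radius of a graph, or the outradius of a digraph, is $\min_x\max_z d(x,z)$. We say that $z$ is \emph{far from} $x$ if $d(x,z)\ge r$. Thus, when the (out)radius is $r$, every vertex has a vertex far from it. Once a vertex $v$ is fixed, we call $L_j=\{x: d(v,x)=j\}$ its \emph{level} $j$. For a digraph, $W(D)$ is the sum of $d(x,y)$ over all ordered pairs; it is finite exactly when $D$ is strongly connected.

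Let $e(x,y)=\max\{d(x,y)-1,0\}$, and write $e(x,U)=\sum_{u\in U}e(x,u)$ and $e(U,x)=\sum_{u\in U}e(u,x)$. We set
\begin{align*}
X(G)&=W(G)-\tbinom n2, & \sigma_U(v)&=e(v,U) &&\text{for a graph $G$,}\\
X(D)&=W(D)-2\tbinom n2, & \sigma_U(v)&=e(v,U)+e(U,v) &&\text{for a digraph $D$,}
\end{align*}
and $\sigma(v)=\sigma_V(v)$. In both settings $\sum_{u\in U}\sigma(u)=\sum_{v\in V}\sigma_U(v)$, so for every $U\subset V$
\begin{equation}\label{eq:count}
2X=\sum_{v\in V}\sigma(v)=\sum_{v\notin U}\sigma(v)+\sum_{v\in V}\sigma_U(v).
\end{equation}

\begin{defi}
In a graph $G$ of radius $r$, a set $U\subset V$ is \emph{wide} if $G[U]$ is connected and for every $x\in V$ some vertex of $U$ is far from $x$. Distances are measured in $G$. In particular, $V$ is wide.
\end{defi}

A \emph{blow-up} of $C_{2r}$ consists of $2r$ nonempty cliques in cyclic order, called classes, together with all edges between consecutive classes. Let $n\ge2r$ and $1\le s\le\frac{n-2r+2}2$. Then $G_{n,r,s}$ is the blow-up in which two consecutive classes have orders $s$ and $n-2r+2-s$ and the others are single vertices.

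The digraph $D_{n,r,s}$ has classes $A_1,\dots,A_r,B_1,\dots,B_r$, where $|A_1|=s$, $|B_1|=n-2r+2-s$ and the others are single vertices. A vertex of $A_i$ sends arcs to all other vertices of $B_1\cup\bigcup_{j\le i+1}A_j$, and a vertex of $B_i$ to all other vertices of $A_1\cup\bigcup_{j\le i+1}B_j$.

\section{Conjecture~\ref{conj} for order at least $9r^2$}\label{sec:graph}

We first compute the total distance of the relevant blow-ups in Lemma~\ref{lem:compu}. Lemma~\ref{lem:tree} shows that $\sigma_U(v)\ge a$ for every wide set $U$, and Lemma~\ref{lem:small} provides a small wide set. Lemma~\ref{lem:tight} settles the graphs in which some vertex has $\sigma(v)=a$. Equation~\eqref{eq:count} then rules out all other graphs.

\begin{lem}\label{lem:compu}
Let $G^*$ be a blow-up of $C_{2r}$ of order $n$ in which three consecutive classes have orders $\alpha,\gamma,\beta$ respectively and the others are single vertices. Then
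\[
X(G^*)=a(n-r)+(\alpha-1)(\beta-1).
\]
In particular, $X(G_{n,r,s})=a(n-r)$.
\end{lem}

\begin{proof}
Let $S$ consist of one vertex from each class. Every vertex $v$ has $\sigma_S(v)=2(1+\dots+(r-2))+(r-1)=a$. So the pairs inside $S$ contribute $ra$ to $X(G^*)$, and the pairs with one vertex in $S$ contribute $(n-2r)a$. Outside $S$, there are $(\alpha-1)(\beta-1)$ pairs at distance $2$ and all other pairs are adjacent.
\end{proof}

In the rest of this section, $G$ is a graph of order $n$ and radius $r$.

\begin{lem}\label{lem:tree}
Let $U$ be wide and $v\in V$. For $1\le j\le r-1$, at least $2(r-j)-1$ vertices of $U$ are at distance more than $j$ from $v$. Consequently $\sigma_U(v)\ge a$.
\end{lem}

\begin{proof}
Every tree in $G$ that contains $U$ has a path on $2r$ vertices, since otherwise a central vertex of the tree would be within distance $r-1$ of all of $U$. In particular $|U|\ge2r$, so we may assume that $U$ meets the ball $B=\{x:d(v,x)\le j\}$. Extend a breadth-first search tree of $G[B]$, rooted at $v$, to a spanning tree of the connected graph $G[B\cup U]$. A path in this tree meets $B$ in a subpath with at most $2j+1$ vertices. Hence $|U\setminus B|\ge 2r-(2j+1)$. Finally,
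\[
\sigma_U(v)=\sum_{j\ge1}|\{u\in U:d(v,u)>j\}|\ge\sum_{j=1}^{r-1}\bigl(2(r-j)-1\bigr)=a.\qedhere
\]
\end{proof}

Suppose that $\sigma(v)=a+k$, and let $m_j$ be the number of vertices at distance more than $j$ from $v$. Since $\sum_{j\ge1}m_j=a+k$, the case $U=V$ of the lemma gives $k\ge0$ and
\begin{equation}\label{eq:m}
2(r-j)-1\le m_j\le 2(r-j)-1+k\quad(1\le j\le r-1),\qquad m_r\le k.
\end{equation}

\begin{lem}\label{lem:small}
If some vertex $v$ has $\sigma(v)=a+k$, then there is a wide set $U$ with $|U|\le 2r+3k+3$.
\end{lem}

\begin{proof}
Let $U$ consist of $v$, all vertices at level at least $2$, a neighbour in $L_1$ of each vertex of $L_2$, and a vertex far from $x$ for each $x$ at level at least $r-1$. By~\eqref{eq:m},
\[
|U|\le 1+m_1+(m_1-m_2)+m_{r-2}\le 1+(2r-3+k)+(2+k)+(3+k).
\]
Every vertex of $U\setminus\{v\}$ has a neighbour in $U$ at the previous level, so $G[U]$ is connected. If $x$ is at level at most $r-2$, then any vertex far from $x$ is at level at least $2$ and so lies in $U$. For all other $x$, we have put a far vertex in $U$.
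\end{proof}

\begin{lem}\label{lem:tight}
If some vertex $v$ has $\sigma(v)=a$, then $X(G)\ge a(n-r)$, with equality only if $G\cong G_{n,r,s}$ for some $s$.
\end{lem}

\begin{proof}
By~\eqref{eq:m}, the levels $L_2,\dots,L_{r-1}$ have two vertices each, $L_r$ has one, and later levels are empty. Write $L_{r-1}=\{p,q\}$, where $p$ is adjacent to the vertex of $L_r$. For $1\le j\le r-1$, let $A_j$ be the set of vertices of $L_j$ that lie on a shortest path from $v$ to $p$. Define $B_j$ in the same way for $q$.

A vertex of $A_1$ is within distance $r-1$ of $p$, of $L_r$, and (through $v$) of every vertex at level at most $r-2$. So $q$ must be far from it. It follows that every vertex of $A_j$ is at distance at least $r-(j-1)$ from $q$, whereas the vertices of $B_j$ are at distance $r-1-j$ from $q$. Hence $A_j$ and $B_j$ are disjoint, and no edge joins them. As both are nonempty, for $j\ge2$ they are singletons with union $L_j$.

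For $1\le j\le r-2$, every neighbour of $A_{j+1}$ in $L_j$ belongs to $A_j$ by definition, and likewise for $B_{j+1}$. Put $C=(L_0\cup L_1)\setminus(A_1\cup B_1)$. We have shown that $G$ is a spanning subgraph of the blow-up $G^*$ of $C_{2r}$ with classes
\[
C,\ A_1,\ \dots,\ A_{r-1},\ L_r,\ B_{r-1},\ \dots,\ B_1 .
\]
By Lemma~\ref{lem:compu}, $X(G)\ge X(G^*)=a(n-r)+(|A_1|-1)(|B_1|-1)$. Deleting an edge strictly increases the total distance. So $X(G)=a(n-r)$ forces $G=G^*$ and $\min\{|A_1|,|B_1|\}=1$, which means that $G\cong G_{n,r,s}$ for some $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X(G)\le a(n-r)$, and let $\min_v\sigma(v)=a+k$. By Lemmas~\ref{lem:compu} and~\ref{lem:tight}, it suffices to show that $k=0$. Since $n(a+k)\le 2X(G)<2an$, we have $k\le a-1$.

Assume that $k\ge1$. The wide set $U$ of Lemma~\ref{lem:small} then satisfies both $|U|\le 2r+3a$ and $|U|\le 2r+6k$. By~\eqref{eq:count} and Lemma~\ref{lem:tree},
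\begin{align*}
2X(G)&\ge (n-|U|)(a+k)+na\\
&=2a(n-r)+k(n-|U|)-a(|U|-2r)\\
&\ge 2a(n-r)+k(n-2r-9a).
\end{align*}
As $n\ge 9r^2>2r+9a$, this contradicts $X(G)\le a(n-r)$.
\end{proof}

\section{The digraph analog for order at least $12r^4$}\label{sec:digraph}

The plan is that of Section~\ref{sec:graph}. Lemma~\ref{lem:di} takes the place of Lemma~\ref{lem:tree}; it is a version of~\cite[Proposition~4.4]{C} relative to a set $U$. Lemma~\ref{lem:tightdi} deals with a vertex attaining the bound, and splits the total distance as in~\cite[Lemma~4.5]{C}. The small set $U$ is built in the final proof, using the device from~\cite[Lemma~4.2]{C} of choosing one neighbour for each exceptional vertex.

Put $c_i=\binom r2+\binom{r-i}2$, so that $a=c_1>c_2\ge\dots\ge c_r$. In $D_{n,r,s}$, a vertex $x\in A_i$ has distance $j$ to $B_j$, distance $j-i$ to $A_j$ for $j>i$, and distance $1$ to all remaining vertices. Hence $e(x,V)=c_i$, and the same holds for $x\in B_i$. Thus
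\begin{equation}\label{eq:D}
X(D_{n,r,s})=(n-2r)a+2\sum_{i=1}^rc_i<an .
\end{equation}
In the two lemmas, $D$ is a strongly connected digraph of order $n$ and outradius $r$.

\begin{lem}\label{lem:di}
Let $v\in V$ and $U\subset V$ be such that
\begin{itemize}
\item[(i)] for every $x\in V$, some vertex of $U$ is far from $x$, and
\item[(ii)] for $j\ge3$, every vertex of $U\cap L_j$ has an in-neighbour in $U\cap L_{j-1}$.
\end{itemize}
Then $\sigma_U(v)\ge a$. In particular, $\sigma(v)\ge a$ for every $v$. If $\sigma(v)=a$, then $L_2,\dots,L_{r-1}$ have two vertices each, $L_r$ has one, later levels are empty, and every vertex other than $v$ sends an arc to $v$.
\end{lem}

\begin{proof}
Let $r+t$ be the last level that meets $U$; by (i), $t\ge0$. By (ii) there is a shortest path $vu_1\dots u_{r+t}$ with $u_i\in U$ for $i\ge2$. Let $J=\{j: t+2\le j\le r-1\}$, and let $T$ be the set of $j\in J$ with $U\cap L_j=\{u_j\}$. We claim that
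\begin{equation}\label{eq:back}
e(u_i,v)\ge|\{j\in T:j\ge i\}|\qquad\text{for }i\ge t+1 .
\end{equation}
Assume this set is nonempty and let $j$ be its least element. By (ii), every $z\in U$ at level at least $j$ is reached from $v$ by a shortest path through $u_j$, so $d(u_i,z)\le r+t-i<r$. By (i), some vertex at level at most $j-1$ is therefore far from $u_i$. This gives $d(u_i,v)+j-1\ge r$, so $e(u_i,v)\ge r-j$, which implies~\eqref{eq:back}.

Summing~\eqref{eq:back} shows that the terms $e(u_i,v)$ with $i\ge t+2$ add up to at least $\sum_{j\in T}(j-1-t)$. Each $j\in J\setminus T$ provides a vertex $z\ne u_j$ in $U\cap L_j$, with $e(v,z)\ge j-1-t$. Adding the terms $e(v,u_i)$, we obtain
\[
\sigma_U(v)\ge\binom{r+t}2+\sum_{j\in J}(j-1-t)\ge\binom r2+tr+\sum_{j=1}^{r-1}(j-1-t)=a+t .
\]

Now take $U=V$ and suppose that $\sigma(v)=a$. Then $t=0$, and every term of $\sigma(v)$ not used above vanishes. One of these is $e(u_1,v)$, so $T=\emptyset$ by~\eqref{eq:back}. The only terms needed are then $e(v,z)$ for $z=u_r$ and for two vertices $z$ in each of $L_2,\dots,L_{r-1}$. All others vanish, which is the last assertion.
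\end{proof}

\begin{lem}\label{lem:tightdi}
If some vertex $v$ has $\sigma(v)=a$, then $X(D)\ge X(D_{n,r,1})$, with equality only if $D\cong D_{n,r,s}$ for some $s$.
\end{lem}

\begin{proof}
We use the structure given by Lemma~\ref{lem:di}. Take shortest paths $vu_1\dots u_r$ and $w_1\dots w_r$, where $w_1=v$ and $L_{r-1}=\{u_{r-1},w_r\}$. Since all other vertices send an arc to $v$, only $u_{r-1}$, $u_r$ and $w_r$ can be far from a vertex. Let $A=\{x:d(x,w_r)\ge r\}$ and $B=V\setminus A$. Then $u_1,\dots,u_{r-1}\in A$ and $w_1,\dots,w_r\in B$. So $P=\{u_1,\dots,u_r\}$ and $Q=\{w_1,\dots,w_r\}$ are disjoint, and all vertices outside $S=P\cup Q$ lie in $L_1$.

For $1\le\ell\le j+1$, the triangle inequality along $P$ shows that
\begin{equation}\label{eq:path}
d(x,u_j)\ge\ell\quad\text{implies}\quad e(x,u_1)+\dots+e(x,u_j)\ge\binom\ell2,
\end{equation}
and the same holds along $Q$. Hence $e(x,Q)\ge\binom r2$ for $x\in A$. Likewise $e(x,P)\ge\binom r2$ for $x\in B$, as $u_{r-1}$ or $u_r$ is far from such an $x$. Moreover $e(u_i,P)$ and $e(w_i,Q)$ are at least $\binom{r-i}2$. Therefore, whichever of $A$ and $B$ contains $u_r$,
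\begin{equation}\label{eq:inside}
e(u_i,S)\ge c_i\quad\text{and}\quad e(w_i,S)\ge c_i\qquad(1\le i\le r).
\end{equation}

A vertex $y\notin S$ has $d(y,u_r)\ge r-1$ and $d(y,w_r)\ge r-2$. If $d(y,w_r)\ge r-1$, then $e(y,P)$ and $e(y,Q)$ are both at least $\binom{r-1}2$ and one is at least $\binom r2$, so $e(y,S)\ge a$. If $d(y,w_r)=r-2$, then $y\in B$ and none of $u_1,\dots,u_{r-1}$ sends an arc to $y$, so
\[
e(y,S)+e(S,y)\ge\binom r2+\binom{r-2}2+(r-1)=a+1 .
\]
Together with~\eqref{eq:inside} and~\eqref{eq:D}, this proves the inequality.

Suppose that equality holds. Then~\eqref{eq:inside} is tight and $d(y,w_r)\ge r-1$ for all $y\notin S$. We have $u_r\in A$, since otherwise the term $e(u_r,w_r)\ge d(u_{r-1},w_r)-2>0$ would make~\eqref{eq:inside} strict for $u_r$. Also $u_{r-1}$ is not far from $w_2$, since otherwise~\eqref{eq:path} with $j=r-1$ and the term $e(w_2,u_r)\ge r-2>0$ would make~\eqref{eq:inside} strict for $w_2$. So $u_r$ is far from $w_2$, and hence there is no arc from $w_r$ to $u_r$. The only in-neighbour of $u_r$ is thus $u_{r-1}$, which shows that $u_r$ is far from every vertex of $B$.

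Put $A_i=\{u_i\}$ and $B_i=\{w_i\}$ for $i\ge2$, and let $A_1$ and $B_1$ be the remaining parts of $A$ and $B$. A vertex of $A_i$ has distance at least $r-i$ to $u_r$ and at least $r$ to $w_r$. So it sends no arc to $A_j$ for $j\ge i+2$, nor to $B_j$ for $j\ge2$. The same holds with the two sides exchanged. Thus $D$ is a spanning subdigraph of a copy of some $D_{n,r,s}$. Having the same total distance, it equals that copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maindi}]
Suppose that $X(D)\le X(D_{n,r,1})$. Then $D$ is strongly connected and $X(D)<an$. By~\eqref{eq:D} and Lemma~\ref{lem:tightdi}, it suffices to find a vertex with $\sigma(v)=a$.

By~\eqref{eq:count}, some vertex $v_0$ has $\sigma(v_0)<2a$. The set $M=\{x:e(v_0,x)+e(x,v_0)>0\}$ has fewer than $2a$ elements, and all distances between vertices outside $M$ are at most $2$. Form $U$ from $M$ by adding, for each $x\in M$, a vertex far from $x$ and, if there is one, an in-neighbour of $x$ outside $M$. Then $|U|<6a$.

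Condition (i) of Lemma~\ref{lem:di} holds, because a vertex far from some $x\notin M$ lies in $M$. Condition (ii) holds for every $v\notin M$. Indeed, a vertex $x$ at level $j\ge3$ lies in $M$ and has an in-neighbour at level $j-1$. If that in-neighbour is outside $M$, then $j=3$, and the in-neighbour outside $M$ that we chose for $x$ is at level $2$ as well.

So $\sigma_U(v)\ge a$ for all $v\notin U$. If every vertex had $\sigma(v)\ge a+1$, then~\eqref{eq:count} would give
\[
2X(D)\ge(n-6a)(2a+1)\ge 2an,
\]
because $n\ge12r^4\ge 6a(2a+1)$. This contradicts $X(D)<an$.
\end{proof}

\section{Conclusion}

In both proofs, the assumption on the order is used only in the final count. For every order, Lemma~\ref{lem:tree} and~\eqref{eq:count} give $X(G)\ge a(n-|U|/2)$ whenever $U$ is wide. So the inequality $W(G)\ge W(G_{n,r,1})$ holds for all graphs with a wide set of $2r$ vertices. We have not settled Conjecture~\ref{conj} for general graphs with $2r\le n<9r^2$, where the cube shows that the list of extremal graphs needs at least one addition.

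\end{document}
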